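\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\sumstar{\operatornamewithlimits{\sum\nolimits^*}}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The error term in the mean-square of Dirichlet L-functions]{The error term in the mean-square of primitive Dirichlet L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note determines the size of the error term in the asymptotic formula for
$$S_q(\alpha,\beta):=\sumstar_{\substack{\chi\bmod q\\ \chi(-1)=(-1)^\kappa}}L(1/2+\alpha,\chi)L(1/2+\beta,\overline\chi).$$
Here $q\ge3$ is arbitrary, the characters are primitive, and $\kappa\in\{0,1\}$ is fixed. We write throughout
$$u=\tfrac12+\alpha,\quad v=\tfrac12+\beta,\quad s=\alpha+\beta,\quad T=1+|\alpha|+|\beta|,\quad r=\omega(q).$$

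The problem goes back to Paley \cite{Pal}. For the sum over \emph{all} characters, Heath-Brown \cite{HB} found an asymptotic series at the central point. Motohashi \cite{Mot} and Katsurada and Matsumoto \cite{KM} treated other points; see also \cite{BKT}. These works cover primitive characters when $q$ is prime. For composite $q$, removing the imprimitive characters brings in twisted moments, and the best result known to us is that of Conrey \cite{Con}. To state it, put
$$G_\kappa(u)=(2\pi)^{u-1}\Gamma(1-u)\big(e^{-\pi i(1-u)/2}+(-1)^\kappa e^{\pi i(1-u)/2}\big)$$
and $\mathcal X=(-1)^\kappa G_\kappa(u)G_\kappa(v)$. The main term predicted in \cite{CFKRS} is
$$\mathcal M_q=\frac{\phi^*(q)}2\big(\zeta_q(1+s)+\mathcal Xq^{-s}\zeta_q(1-s)\big),$$
where $\phi^*(q)$ counts primitive characters, and a subscript $q$ on $\zeta$ or $L$ removes the Euler factors at $p\mid q$. For $m\mid q$ and $(y,m)=1$ let
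$$E_q\Big(\frac ym\Big)=\frac1{\phi(m)}\sum_{\substack{\psi\bmod m\\ \psi(-1)=(-1)^\kappa}}\tau(\overline\psi)\psi(y)L_q(u,\psi)L_q(1-v,\psi),$$
where $\tau$ is the Gauss sum, and let
$$\Sigma_q(\alpha,\beta)=\frac{G_\kappa(v)}{q^v}\sum_{\substack{cd=q\\(c,d)=1}}\mu^2(c)\phi(d)\times
\begin{cases}E_q(-\overline d/c)&\text{if }c<d,\\ E_q(\overline c/d)&\text{if }c>d.\end{cases}$$
Define $R_q=R_q(\alpha,\beta)$ by
$$S_q(\alpha,\beta)=\mathcal M_q+\Sigma_q(\alpha,\beta)+\Sigma_q(\beta,\alpha)+R_q.$$

\begin{theorem}[Conrey]
If $\kappa=0$ and $\alpha,\beta\ll1/\log q$, then $R_q\ll q^{1/4}d(q)$.
\end{theorem}

This is Theorem 5 of \cite{Con}, where odd characters are also discussed. The error obtained there reaches $q^{1/4}$ when $q$ has a divisor near $\sqrt q$, and it is compared with the fourth-root error expected in the mean-square of $\zeta(1/2+it)$.

We show that no power of $q$ is present, and we allow shifts of any height. For both parities, Theorem \ref{thm:con} gives
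$$R_q\ll5^{r}\,T\log qT\qquad(\Re\alpha,\Re\beta\ll1/\log qT).$$
For example, at the central point the error for a product of two primes is $O(\log q)$.

The factor $\log q$ is necessary here, but it comes from the way the secondary terms are cut at $c=d$. Our main result, Theorem \ref{thm:main}, makes a different cut. Its secondary terms are again twisted moments to moduli at most $\sqrt q$, and it holds throughout the critical strip. Its remainder $R_q^*$ is an explicit absolutely convergent series, and in the range above
$$R_q^*\ll\frac{5^r}{\sqrt r}\,T(\log2T)^2.$$
Theorem \ref{thm:sharp} shows that $|R_q^*|\gg5^rr^{-1/2}T$ infinitely often, for every large $r$ and at every large height, as well as at the central point. So in Conrey's range of shifts the error is $O(5^r/\sqrt r)$, and this is best possible. In terms of $q$ alone, Theorem \ref{thm:small} shows that at the central point
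\begin{equation}\label{eq:order}
\log\max_{q\le Q}|R_q|\asymp\log\max_{q\le Q}|R_q^*|\asymp\frac{\log Q}{\log\log Q}.
\end{equation}
We do not find the best constants in \eqref{eq:order}. For $R_q$ we show only that the base $5$ cannot be lowered below $4$.

Lastly, we ask how far the error $O(q^{1/2+\epsilon})$ conjectured in \cite{CFKRS} can be reduced. By Theorem \ref{thm:max}, $|S_q(0,0)-\mathcal M_q|$ is infinitely often as large as
$$\sqrt q\,\exp\Big((2\sqrt2+o(1))\frac{\sqrt{\log q}}{\log\log q}\Big),$$
and on the Generalized Riemann Hypothesis (GRH) it is never larger. Everything else in this note is unconditional.

Our method is Atkinson's dissection \cite{A}, which is also the basis of \cite{Mot} and \cite{KM}. It leads to a reciprocity formula, Lemma \ref{lem:rec}, of the kind discovered by Conrey and developed by Young \cite{Y} and Bettin \cite{B}. Bettin gave a full expansion for one twist, and a three-term relation for two twists at the central point with a logarithmic error \cite[Corollary 3]{B}. We need two twists, a remainder that decays, and uniformity in the shifts.

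\section{Initial considerations}

For real $x\ne0$ let $[x]^z=[x]_\kappa^z=\operatorname{sgn}(x)^\kappa|x|^z$, and let $[0]^z=0$. The index $\kappa$ is read modulo $2$ and is omitted when it has its original value. The series
$$H_u^\kappa(\theta)=\sum_{i\in\mathbb Z}[i+\theta]_\kappa^{-u}$$
is a combination of two Hurwitz zeta-functions, and so continues to all $u\ne1$. We use the following standard facts. The function $H_u(\theta)-[\theta]^{-u}$ is continuous for $|\theta|<1$. It is $O(|u|^{1-\Re u})$ if $|\theta|\le\frac12$ and $\frac14\le\Re u\le\frac34$. For $\Re u<1$ the Fourier series of $H_u$ is
\begin{equation}\label{eq:hur}
G(u)\sum_{n\ne0}[n]^{u-1}e(n\theta),\qquad e(x)=e^{2\pi ix},
\end{equation}
and it converges absolutely to $H_u(\theta)$ when $\Re u<0$.

For pairwise coprime positive integers $k,a,b$ define
\begin{equation}\label{eq:Z}
\begin{split}
Z(k;a,b)=Z^\kappa_{u,v}(k;a,b)&=\frac14\sum_{\substack{m\in a\mathbb Z,\ n\in b\mathbb Z\\ m\equiv n\bmod k}}[m]^{-u}[n]^{-v}\\
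&=\frac{1}{4a^ub^vk^{u+v}}\sum_{y\bmod k}H_u\Big(\frac{by}k\Big)H_v\Big(\frac{ay}k\Big).
\end{split}
\end{equation}
The second line gives the analytic continuation. Sorting the terms by $(m,k)=k/c$ shows that $Z$ is a twisted second moment:
$$Z(k;a,b)=\frac1{a^ub^v}\sum_{c\mid k}\frac{(c/k)^{u+v}}{\phi(c)}\sum_{\substack{\psi\bmod c\\ \psi(-1)=(-1)^\kappa}}\psi(a)\overline\psi(b)L(u,\psi)L(v,\overline\psi).$$
Its main term will be
$$M(k;a,b)=\frac1{2ab}\big((ab)^{-s}\zeta(1+s)+\mathcal Xk^{-s}\zeta(1-s)\big),$$
which is regular at $s=0$ because $\mathcal X=1$ there.

By a \emph{factorization} we mean a way of writing $q=kabf$ in which $f$ is cubefree and $p\nmid ab$ whenever $p^2\mid q$. We attach to it the coefficient $\lambda=\prod_{p\mid q}\lambda_p$, where
$$\lambda_p=\begin{cases}1-1/p&p\mid k,\\ 1&p\mid ab,\\ -1-p^{-s}&p\mid f\end{cases}
\qquad\text{or}\qquad
\lambda_p=\Big(1-\frac1p\Big)\times\begin{cases}1&p\nmid f,\\ -1-p^{-s}&p\,\|\,f,\\ p^{-s}&p^2\,\|\,f\end{cases}$$
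according as $p\,\|\,q$ or $p^2\mid q$. We also attach the weight $w=\prod_{p\|f}2$. Sums involving $\lambda$ or $w$ run over factorizations. With
$$\eta=\max(|\Re\alpha|,|\Re\beta|),\qquad\eta'=\max(0,-\Re s),$$
we have $|\lambda|\le wf^{\eta'}$ and $\sum w\le5^r$.

\begin{lemma}[Detecting primitive characters]\label{lem:orth}
We have
$$S_q(\alpha,\beta)=\sum\lambda kZ(k;a,b),\qquad\mathcal M_q=\sum\lambda kM(k;a,b).$$
\end{lemma}

\begin{proof}
Let $W_q(m,n)$ be the sum of $\chi(m)\overline\chi(n)$ over the primitive characters of both parities. For $\Re u,\Re v>1$ we have $S_q=\frac14\sum_{m,n\in\mathbb Z}[m]^{-u}[n]^{-v}W_q(m,n)$. Now $W_q$ is multiplicative in $q$, and for all $m,n$
\begin{align*}
W_p&=(p-1)1_{p\mid m-n}+1_{p\mid m}+1_{p\mid n}-1-p1_{p\mid(m,n)},\\
W_{p^j}&=(1-1/p)\big(p^j1_{p^j\mid m-n}-p^{j-1}1_{p^{j-1}\mid m-n}\big)\big(1-1_{p\mid(m,n)}\big)\qquad(j\ge2).
\end{align*}
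Multiply out, and replace $(m,n)$ by $(pm,pn)$ wherever $1_{p\mid(m,n)}$ occurs. This gives the first formula. The second follows from
\begin{align*}
\sum\lambda k(ab)^{-1-s}&=\phi^*(q)\prod_{p\mid q}(1-p^{-1-s}),\\
\sum\lambda k^{1-s}(ab)^{-1}&=\phi^*(q)q^{-s}\prod_{p\mid q}(1-p^{-1+s}).
\end{align*}
These are checked on prime powers, using $\phi^*(p)=p-2$ and $\phi^*(p^j)=p^j(1-1/p)^2$ for $j\ge2$.
\end{proof}

\begin{lemma}[A Littlewood--Offord bound]\label{lem:LO}
For every $x>0$,
$$\sum_{x<k/ab\le2x}w\ll5^r/\sqrt r.$$
\end{lemma}

\begin{proof}
We use Erd\H os's argument \cite{E}. Count each factorization $w$ times. Then a prime $p\,\|\,q$ contributes to $k/ab$ one of five factors, which we arrange in the blocks $\{p,1\}$, $\{1,p^{-1}\}$, $\{p^{-1}\}$. If $p^j\,\|\,q$ with $j\ge2$, the blocks are $\{p^j,p^{j-1}\}$, $\{p^{j-1},p^{j-2}\}$. Choose a block for each prime, and suppose that $i$ of the chosen blocks are pairs. Among the $2^i$ remaining choices, those with $x<k/ab\le2x$ form an antichain. By Sperner's theorem they number $O(2^i/\sqrt{i+1})$. So the sum is $\ll\sum_i\binom ri4^i/\sqrt{i+1}\ll5^r/\sqrt r$.
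\end{proof}

\section{The asymptotic formula}

Let $\Phi(x)=[x]^{-u}[x+1]^{-v}$. For $0<\Re u,\Re v<1$ and real $\xi\ne0$ put
$$I_0(\xi)=\int_{-\infty}^\infty\Phi(x)e(-\xi x)\,dx.$$
Split this integral at $-1$ and $0$, and move the three pieces onto the vertical rays from these points along which $e(-\xi x)$ decays. The result is
\begin{equation}\label{eq:I}
I_0(\xi)=G(u)[\xi]^{u-1}U_{1-u,v}(2\pi i\xi)+e(\xi)G(v)[-\xi]^{v-1}U_{1-v,u}(-2\pi i\xi),
\end{equation}
where
$$U_{A,B}(z)=\frac1{\Gamma(A)}\int_0^\infty y^{A-1}(1+y/z)^{-B}e^{-y}\,dy.$$
Write $(A)_j=\Gamma(A+j)/\Gamma(A)$. For $J\ge1$, Taylor's formula in $1/z$ reads
\begin{equation}\label{eq:tay}
U_{A,B}(z)=\sum_{j<J}\binom{-B}j\frac{(A)_j}{z^j}+J\binom{-B}J\frac{(A)_J}{z^J}\int_0^1(1-y)^{J-1}U_{A+J,B+J}(z/y)\,dy.
\end{equation}
Define $I_J(\xi)$ by replacing each $U$ in \eqref{eq:I} with the last term of \eqref{eq:tay}. Since $G_{\kappa+j}(u-j)=(2\pi i)^{-j}(1-u)_jG_\kappa(u)$, we have
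\begin{equation}\label{eq:diff}
\begin{split}
I_j(\xi)-I_{j+1}(\xi)={}&\binom{-v}jG_{\kappa+j}(u-j)[\xi]_{\kappa+j}^{u-j-1}\\
&+e(\xi)\binom{-u}jG_{\kappa+j}(v-j)[-\xi]_{\kappa+j}^{v-j-1}.
\end{split}
\end{equation}
Moreover $I_J$ is holomorphic for $0<\Re u,\Re v<J+1$, and locally uniformly in that region
\begin{equation}\label{eq:loc}
I_J(\xi)\ll|\xi|^{\Re u-1-J}+|\xi|^{\Re v-1-J}.
\end{equation}

\begin{lemma}[Reciprocity]\label{lem:rec}
For $0<\Re u,\Re v<1$ and $J\ge1$,
$$Z(k;a,b)=M(k;a,b)+\sum_{0\le j<J}B_j+\rho_J(k;a,b),$$
where
\begin{gather*}
B_j=(-1)^{\kappa+j}\bigg(\binom{-v}jZ^{\kappa+j}_{u-j,v+j}(b;a,k)+\binom{-u}jZ^{\kappa+j}_{u+j,v-j}(a;k,b)\bigg),\\
\rho_J(k;a,b)=\frac{k^{-s}}{2ab}\sum_{n\ne0}\Big(\sum_{0<l\mid n}l^{-s}\Big)e\Big(-\frac{nk\overline a}b\Big)I_J\Big(\frac{nk}{ab}\Big).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:loc}, the double series $\rho_J$ converges absolutely and locally uniformly for $0<\Re u,\Re v<J$.

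Sort the terms of \eqref{eq:Z} by $l=n-m\in k\mathbb Z$. Those with $l=0$ give the first half of $M$. For $l\ne0$ put $y=l/ab$. Then $m$ runs over $ab(\mathbb Z+\theta_l)$ with $\theta_l=-l\overline a/b$, and the sum over $m$ is $|l|^{-u-v}\sum_i\Phi((i+\theta_l)/y)$.

Suppose first that $\frac12<\Re u,\Re v<1$, and consider the periodic function
\begin{align*}
\Psi(\theta)=\sum_{i\in\mathbb Z}\Phi\Big(\frac{i+\theta}y\Big)&-\sum_{j<J}\binom{-v}j[y]_{\kappa+j}^{u-j}H^{\kappa+j}_{u-j}(\theta)\\
&-\sum_{j<J}\binom{-u}j[y]_{\kappa+j}^{v-j}H^{\kappa+j}_{v-j}(-\theta-y).
\end{align*}
We have $\Phi(x)=[x]^{-u}+o(1)$ near $0$ and $\Phi(x)=[-1-x]^{-v}+o(1)$ near $-1$. So $\Psi$ is continuous everywhere, the convention $[0]^z=0$ giving the correct values at the singular points. By \eqref{eq:hur} and \eqref{eq:diff}, its $n$th Fourier coefficient is $|y|I_J(ny)$ for $n\ne0$. These coefficients are absolutely summable. Hence
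\begin{equation}\label{eq:poi}
\Psi(\theta_l)=|y|\int_{-\infty}^\infty\Phi(x)\,dx+|y|\sum_{n\ne0}I_J(ny)e(n\theta_l).
\end{equation}
The integral is a sum of three beta integrals, and it equals
$$\pi^{-1}\Gamma(1-u)\Gamma(1-v)\Gamma(s)\big(\sin\pi u+\sin\pi v+(-1)^\kappa\sin\pi s\big)=\mathcal X/G_0(s).$$

Take $J\ge2$. With this value inserted, \eqref{eq:poi} continues analytically to $1<\Re u,\Re v<2$. There we may multiply by $\frac14|l|^{-u-v}$ and sum over $l$. The Hurwitz terms sum to the $B_j$. The term $\mathcal X/G_0(s)$ gives the second half of $M$, because $\zeta(s)=G_0(s)\zeta(1-s)$. The last series gives $\rho_J$. The identity so obtained continues to $0<\Re u,\Re v<1$. Finally, in that region $\rho_1-\rho_2=B_1$ by \eqref{eq:diff} and \eqref{eq:hur}, all series being absolutely convergent. This gives the case $J=1$.
\end{proof}

To make \eqref{eq:loc} uniform in the shifts we use the following estimate.

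\begin{lemma}[A confluent hypergeometric function]\label{lem:U}
Suppose that $0<\Re A,\Re B\le C_0$ and $|A|,|B|\le C_0T$. Then $U_{A,B}(z)\ll1$ for purely imaginary $z$ with $|z|\ge CT$. Both $C$ and the implied constant depend only on $C_0$.
\end{lemma}

\begin{proof}
This is a Liouville--Green argument. The function $z^{-A}U_{A,B}(z)$ is Tricomi's solution of Kummer's equation with parameters $A$ and $A-B+1$. Thus $U=U_{A,B}$ satisfies
$$U''=PU'-QU,\qquad P=1+\frac{A+B-1}z,\quad Q=\frac{AB}{z^2}.$$
Work on either ray $z\in\pm i[CT,\infty)$, with $C$ large. The implied constants below do not depend on $C$. The roots of $\mu^2-P\mu+Q$ are
$$\mu_1=2Q/\big(P+\sqrt{P^2-4Q}\big),\qquad\mu_2=P-\mu_1.$$
Since $z$ is imaginary, $\Im P\ll|z|^{-1}$ and $\Im Q\ll T|z|^{-2}$. Therefore
$$|\mu_2-\mu_1|\asymp1,\quad\Im\mu_1\ll T|z|^{-2},\quad\mu_1'\ll T^2|z|^{-3},\quad\mu_2'\ll T|z|^{-2}.$$
For $z'$ beyond $z$ on the ray it follows that
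$$\exp\Big(-\int_z^{z'}\mu_1\Big)\ll1,\qquad\exp\Big(-\int_z^{z'}\mu_2\Big)\ll|z'/z|^{1-\Re(A+B)}\le|z'/z|.$$
The functions $Y_1=U'-\mu_2U$ and $Y_2=U'-\mu_1U$ satisfy
$$Y_1'=\mu_1Y_1-\mu_2'U,\qquad Y_2'=\mu_2Y_2-\mu_1'U.$$
The integral defining $U$ shows that $U\to1$, $Y_1\to-1$ and $zY_2\to0$ at infinity. Let $U^*<\infty$ be the supremum of $|U|$ on the ray. Integrating the two equations from infinity gives $Y_1\ll1+U^*T/|z|$ and $Y_2\ll U^*T^2/|z|^2$. Since $U=(Y_2-Y_1)/(\mu_2-\mu_1)$, we get $U^*\ll1+U^*/C$, and so $U^*\ll1$.
\end{proof}

Put $\mathcal G(\xi)=|G(u)||\xi|^{\Re u-1}+|G(v)||\xi|^{\Re v-1}$. By Lemma \ref{lem:U} and \eqref{eq:tay}, for each $J\ge0$ there is a $C\ge1$ such that, for $0<\Re u,\Re v<1$,
\begin{equation}\label{eq:IJ}
I_J(\xi)\ll_J\mathcal G(\xi)(T^2/|\xi|)^J\qquad(|\xi|\ge CT).
\end{equation}
From now on $\rho=\rho_1$.

\begin{lemma}[The remainder]\label{lem:rho}
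Let $\delta>0$, $\eta\le\frac12-\delta$ and $V=T^2ab/k$. Then
$$k\rho(k;a,b)\ll_\delta k^{\eta'}T^{1+2\eta}\times\begin{cases}V^{\eta'}\log2V&\text{if }V\ge1,\\ V^{1/2-\eta}&\text{if }V\le1.\end{cases}$$
\end{lemma}

\begin{proof}
If $|\xi|\le CT$, put $X=2CT/|\xi|$. The part of $I_0(\xi)$ with $|x|\le X$ is trivially $\ll X^{\eta'}\log X$. For $|x|>X$ the phase of the integrand has first derivative $\asymp|\xi|$ and second derivative $\ll T/x^2$, so one integration by parts bounds this part by $O(X^{\eta'})$. Combining this with \eqref{eq:IJ} and $I_1=I_0+O(\mathcal G)$, we have for all $\xi\ne0$
$$I_1(\xi)\ll\mathcal G(\xi)\min(1,T^2/|\xi|)+1_{|\xi|\le CT}\,X^{\eta'}\log X.$$
Now put $x=k/ab$. Then
$$|k\rho|\le k^{\eta'}x\sum_{n\ge1}d(n)n^{\eta'}\max_\pm|I_1(\pm nx)|.$$
Let $\sigma=\Re u$. Apart from the factor $k^{\eta'}$, the first half of $\mathcal G$ contributes
$$|G(u)|T^{2\sigma}\,V^{-\sigma}\sum_{n\ge1}d(n)n^{\sigma+\eta'-1}\min(1,V/n).$$
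Here $|G(u)|T^{2\sigma}\ll T^{1+2\eta}$ by Stirling's formula. Since $\sigma+\eta'=\max(\Re u,1-\Re v)$ lies in $[\delta,1-\delta]$, the sum is $\ll V^{\sigma+\eta'}\log2V$ for $V\ge1$ and $\ll V$ for $V\le1$. This gives the stated bound, and the second half of $\mathcal G$ is treated in the same way. The last term occurs only when $x\le CT$, so that $V\ge1/C$. It contributes $\ll T(T/x)^{\eta'}\log(2CT/x)$, which is also acceptable.
\end{proof}

In Lemma \ref{lem:orth} we now apply reciprocity to the terms with $k>ab$. We bound the remainders by Lemma \ref{lem:rho}, and sum over dyadic ranges of $k/ab$ by Lemma \ref{lem:LO}. There are $O(\log2T)$ ranges with $1\le V\le T^2$, and the others form a geometric series. Since $kf\le q$, we arrive at the main result.

\begin{theorem}\label{thm:main}
Let $\delta>0$ and $|\Re\alpha|,|\Re\beta|\le\frac12-\delta$. For every $q\ge3$,
\begin{align*}
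S_q(\alpha,\beta)=\mathcal M_q&+(-1)^\kappa\sum_{k>ab}\lambda k\big(Z(b;a,k)+Z(a;k,b)\big)\\
&+\sum_{k\le ab}\lambda k\big(Z(k;a,b)-M(k;a,b)\big)+R_q^*,
\end{align*}
where every $Z$ has modulus at most $\sqrt q$, and
$$R_q^*=\sum_{k>ab}\lambda k\rho(k;a,b)\ll_\delta\frac{5^r}{\sqrt r}\,(qT^2)^{\eta'}T^{1+2\eta}(\log2T)^2.$$
In particular $R_q^*\ll5^r/\sqrt r$ when $\alpha,\beta\ll1/\log q$.
\end{theorem}

\section{Remarks on Conrey's formula}

We next express $\Sigma_q$ in terms of $Z$. For $\Re u>1$ and $\Re v<0$,
$$E_q(\theta)=\frac14\sum_{\substack{m,n\in\mathbb Z\\(mn,q)=1}}[m]^{-u}[n]^{v-1}e(mn\theta)=\sum_{g_1,g_2\mid q}\frac{\mu(g_1)\mu(g_2)}{g_1^ug_2^{1-v}}E(g_1g_2\theta),$$
where the Estermann function $E$ is the same series without the coprimality condition. Inserting \eqref{eq:hur} for $H_v$ in \eqref{eq:Z} gives, as in \cite{B},
\begin{equation}\label{eq:est}
Z(k;a,b)=\frac{G(v)}{a^u(bk)^v}E\Big(\frac{a\overline b}k\Big),\qquad
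(-1)^\kappa Z(b;a,k)=\frac{G(v)}{a^u(bk)^v}E\Big(-\frac{a\overline k}b\Big).
\end{equation}

Let $q_1=\prod_{p\|q}p$, so that $c\mid q_1$ in the sum $\Sigma_q$. Given $c$ and $g=g_1g_2$, put
$$a=\prod_{p\mid q_1,\ p^2\mid g}p,\qquad b=\prod_{p\mid c,\ p\nmid g}p,\qquad f=g/a^2,\qquad k=q/abf.$$
The pairs $(c,g)$ correspond in this way to the factorizations of $q$ together with a splitting $c'd'=af_1$, where $f_1=(f,q_1)$ and $c=bc'$. We have $g/q=a/bk$, $b\mid c$ and $k\mid d$. Comparing partial fractions gives
$$g\overline c/d\equiv a\overline b/k,\qquad g\overline d/c\equiv a\overline k/b\pmod1.$$
A check at each prime shows that
$$\frac{\phi(d)}{q^v}\sum_{g_1g_2=g}\frac{\mu(g_1)\mu(g_2)}{g_1^ug_2^{1-v}}=\frac{\phi(d')}{c'd'}\cdot\frac{\lambda k}{a^u(bk)^v}.$$
The numbers $\phi(d')/c'd'$ add up to $1$ over all splittings. Let $\vartheta\in[0,1]$ be their sum over the splittings with $c>d$. Abbreviate $Z=Z(k;a,b)$, $Z'=(-1)^\kappa Z(b;a,k)$ and $Z''=(-1)^\kappa Z(a;k,b)$. By \eqref{eq:est} and analytic continuation,
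$$\Sigma_q(\alpha,\beta)=\sum\lambda k\big((1-\vartheta)Z'+\vartheta Z\big).$$
Since $Z_{v,u}(k;b,a)=Z_{u,v}(k;a,b)$, the same formula holds for $\Sigma_q(\beta,\alpha)$ with $Z''$ in place of $Z'$ and $\vartheta'$ in place of $\vartheta$, where $\vartheta'$ is obtained by exchanging $a$ and $b$. As $Z=M+Z'+Z''+\rho$, Lemma \ref{lem:orth} yields
\begin{equation}\label{eq:R}
R_q=\sum\lambda k\big((1-\vartheta-\vartheta')\rho-\vartheta(M+Z'')-\vartheta'(M+Z')\big).
\end{equation}

Let $\Lambda=\log qT$, and assume that $\eta\le\frac14$ and $\eta\ll1/\Lambda$. Then $\lambda\ll w$, and $k\rho\ll T\Lambda$ by Lemma \ref{lem:rho}. Next, $M\ll\Lambda/ab$. This is clear for $|s|\ge1/(10\Lambda)$, and it follows for smaller $s$ by the maximum principle. Also, by \eqref{eq:Z} and Cauchy's inequality,
$$kZ''\ll\sqrt{\frac kb}\,\Big(T+\sum_{1\le y<a}\frac1y\Big)\ll\sqrt{\frac kb}\;T\Lambda.$$
If a splitting is counted in $\vartheta$, then $bc'=c>d\ge kd'$, so $k/b<c'/d'$. Hence
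$$\vartheta\sqrt{\frac kb}\le\sum_{c'd'=af_1}\frac1{\sqrt{c'd'}}\ll1,\qquad
\vartheta\,\frac k{ab}\le\frac1a\prod_{p\mid af_1}\Big(1+\frac1p\Big).$$
Summed with weight $w$, the last expression gives at most $\prod_{p\mid q}(4+3/p+1/p^2)\ll5^r$. The terms with $\vartheta'$ are symmetric. So \eqref{eq:R} gives the following improvement of Theorem 1.

\begin{theorem}\label{thm:con}
If $|\Re\alpha|,|\Re\beta|\le\min(1/4,\,C/\log qT)$, then
$$R_q\ll_C5^{r}\,T\log qT.$$
\end{theorem}

\section{Sharpness}

In this section $\alpha=-\beta=it$, where $t=0$ or $t\ge1$. Then
$$k\rho(k;a,b)=F\Big(\frac k{ab},\frac{k\overline a}b\Big),\qquad F(x,\theta)=\frac x2\sum_{n\ne0}d(|n|)e(-n\theta)I_1(nx).$$
The function $F$ is continuous on $(0,\infty)\times\mathbb R/\mathbb Z$, and the proof of Lemma \ref{lem:rho} gives
\begin{equation}\label{eq:F}
F(x,\theta)\ll T^2x^{-1/2}\qquad(x\ge T^2).
\end{equation}

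\begin{lemma}[One large term]\label{lem:N}
There is a prime $N\ge3T^2$ with $|F(N,0)|\gg T$.
\end{lemma}

\begin{proof}
Let $j=2-\kappa$, $Y=C_1T^2$ and $Y\le N\le2Y$, with $C_1$ large. Apply Lemma \ref{lem:rec} to $(N;1,1)$ with $J=j+1$. The sum $Z^{\kappa+i}$ to modulus $1$ vanishes when $\kappa+i$ is odd. So \eqref{eq:IJ} gives
$$F(N,0)=2\Re\bigg(\binom{-v}j\zeta(u-j)\zeta(v+j)N^{1-v-j}\bigg)+O\big(\sqrt N(T^2/N)^{j+1}\big).$$
By the functional equation, the coefficient of $N^{1-v-j}$ has modulus $\asymp T^{2j}$. Thus
$$F(N,0)=\sqrt N(T^2/N)^j\big(c_t\cos(t\log N+\varphi_t)+O(1/C_1)\big)$$
with $c_t\asymp1$ and $\varphi_t$ real. If $t=0$, the cosine is $\pm1$. If $t\ge1$, the $N$ for which it has modulus less than $\epsilon$ lie in $O(t)$ intervals of length $\epsilon Y/t$. This length is at least $\sqrt Y$ when $C_1\ge\epsilon^{-2}$. By the Brun--Titchmarsh inequality these intervals contain $O(\epsilon Y/\log Y)$ primes. Fix $\epsilon$ small, then $C_1$ large, and take a prime outside the intervals.
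\end{proof}

To make about $5^r/\sqrt r$ such terms reinforce one another, we need all the fractions $k\overline a/b$ to be close to integers.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c>0$ and $r_0$ with the following property. If $r\ge r_0$, and $t=0$ or $t\ge1$, then infinitely many odd squarefree $q$ with $\omega(q)=r$ satisfy
$$|R_q^*(it,-it)|\ge c\,5^rr^{-1/2}\,T.$$
\end{theorem}

\begin{proof}
Let $\ell=r-2$ and write $(z+2+2/z)^\ell=\sum_iA_iz^i$. The numbers $A_i/5^\ell$ form a probability distribution with mean $-\ell/5$ and variance less than $\ell$. By Chebyshev's inequality there is an $m\ge2$ with $A_{-m}\gg5^\ell/\sqrt\ell$. Taking $z=\sqrt2$ shows that $A_0,A_m\le(2+2\sqrt2)^\ell$, and we note that $2+2\sqrt2<5$. Below, $r$, $m$ and $t$ are fixed.

By the Maynard--Tao theorem \cite{May}, there is a $K$ such that every admissible $K$-tuple has infinitely many translates containing at least $\ell$ primes. With $W=K!$, the tuple $W,2W,\dots,KW$ is admissible. So for infinitely many $n$ there are distinct $h_1,\dots,h_\ell\in[1,K]$ such that every $p_i=n+Wh_i$ is prime. Let $n\to\infty$ through these values, so that $(n,W)=1$, and put $q_0=p_1\cdots p_\ell$.

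We claim that there are primes $P=n^m+W^my$, with $y$ an integer, such that
\begin{equation}\label{eq:y}
y=o(n^m),\qquad\|y/n^j\|=o(1)\quad(1\le j<m).
\end{equation}
For fixed $\epsilon>0$ there are $\gg n^m/\log n$ primes $P\equiv n^m\bmod W^m$ in $[n^m,(1+\epsilon)n^m]$. It suffices to show that the vectors $(y/n^j)_{1\le j<m}$ for these primes equidistribute modulo $1$. We detect the congruence with additive characters and use Weyl's criterion. This leads to sums of $e(\theta P)$ with $\theta=W^{-m}\sum_{0\le j<m}t_jn^{-j}$, where the $t_j$ are fixed integers and $(t_1,\dots,t_{m-1})\ne0$. Since $0<\|W^m\theta\|\ll1/n$, the denominator $D$ of $\theta$ satisfies $n\ll D\ll n^{m-1}$. Vinogradov's estimate \cite[Ch.~25]{D},
$$\sum_{P\le X}e(\theta P)\log P\ll\big(XD^{-1/2}+X^{4/5}+(XD)^{1/2}\big)(\log X)^4,$$
therefore saves a power of $n$ when $X\asymp n^m$. This proves the claim. Expanding $y/p_i$ in powers of $1/n$, we see from \eqref{eq:y} that $\|y/p_i\|=o(1)$ for every $i$.

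Let $N$ be given by Lemma \ref{lem:N}. For squarefree moduli, $\lambda=(-2)^{\omega(f)}\phi(k)/k$. So $R^*_{NPq_0}+2R^*_{Pq_0}$ consists of the terms of $R^*_{NPq_0}$ with $N\nmid f$. In each of them $k/ab\sim N^{\pm1}n^\nu$ for some integer $\nu$. Terms with $\nu>0$ tend to $0$ by \eqref{eq:F}. Since $k>ab$, all other terms have $\nu=0$ and $N\mid k$. Among these, the terms with $P\nmid k$ have total weight $2A_0+2A_m$, and each has $F\ll T$.

There remain the terms with $k=NPk'$, $k'abf=q_0$ and $\omega(ab)=\omega(k')+m$. Their total weight is $A_{-m}$. Their coefficients $\lambda$ all have the same sign, because $\omega(f)\equiv\ell-m\bmod2$. For such a term,
$$\frac{k\overline a}b\equiv\sum_{p_i\mid b}\frac{NPk'\,\overline{(ab/p_i)}}{p_i}\pmod1.$$
Modulo $p_i$ we have $p_j\equiv W(h_j-h_i)$, and $\prod_{j\ne i}(h_j-h_i)$ divides $W$. Hence $k'\overline{(ab/p_i)}\equiv\Delta\overline W^{\,m}\bmod p_i$ for an integer $\Delta$ that is bounded as $n\to\infty$. Also $P\overline W^{\,m}\equiv(-h_i)^m+y\bmod p_i$. It follows that $\|k\overline a/b\|=o(1)$, and so $k\rho(k;a,b)\to F(N,0)$.

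For large $r$ we conclude that
\begin{align*}
|R^*_{NPq_0}+2R^*_{Pq_0}|&\ge\tfrac12A_{-m}|F(N,0)|-O\big((2+2\sqrt2)^\ell T\big)-o(1)\\
&\gg5^rr^{-1/2}T.
\end{align*}
By \eqref{eq:F}, $R^*_{N'Pq_0}\to-2R^*_{Pq_0}$ as the prime $N'$ tends to infinity. So we may take either $q=NPq_0$, or $q=N'Pq_0$ with $N'$ large.
\end{proof}

These moduli are very large compared with $r$. A simpler construction gives small moduli, and it also applies to $R_q$.

\begin{theorem}\label{thm:small}
Let $\alpha=\beta=0$. For every $r\ge2$ there are infinitely many odd $q$ with $\omega(q)=r$ and $|R_q|\gg4^rr^{-3/2}\log q$. Moreover \eqref{eq:order} holds for large $Q$.
\end{theorem}

\begin{proof}
Fix $N$ as in Lemma \ref{lem:N}. Let $\ell=r-1$ and $Y\ge C_2\ell^8$, with $C_2$ large. By the pigeonhole principle there is a $y\in[Y,2Y]$ such that $[y,(1+\ell^{-2})y]$ contains $\ell$ primes. Let $q_0$ be their product. The prime number theorem with its classical error term gives a prime $P$ with $1\le NP/y^\ell\le1+1/\ell$. Then $P\nmid q_0$, and we take $q=Pq_0^2$.

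Since $q_1=P<\sqrt q$, we have $\vartheta=\vartheta'=0$ in \eqref{eq:R}. By \eqref{eq:F}, the terms with $ab=1$ contribute $\ll\prod_{p\mid q_0}(1+p^{-1/2})^2\ll1$. As $\rho$ is now symmetric in $a$ and $b$,
$$R_q=2\,\frac{\phi(q_0)}{q_0}\sum_{k\mid q_0^2}(\mu*\mu)(k)F(k/P,0)+O(1).$$
The same holds for $R_q^*$ with the extra condition $k>P$. The $k$ with $j$ prime factors, counted with multiplicity, satisfy $k/P=Ny^{j-\ell}e^{O(1/\ell)}$. Their coefficients have constant sign and sum to $(-1)^j\binom{2\ell}j$. The terms with $j>\ell$ contribute $O(4^\ell/\ell)$ by \eqref{eq:F}. In $R_q^*$ the terms with $j<\ell$ are absent. Hence the continuity of $F$ gives $|R_q^*|\gg4^\ell/\sqrt\ell$ for large $\ell$.

For $R_q$ we also need the terms with $k<P$. Add Lemma \ref{lem:rec} for $(k;P,1)$ to $(-1)^\kappa$ times the same lemma for $(P;k,1)$. The sums to moduli $k$ and $P$ cancel, leaving
$$\rho(k;P,1)=-M(k;P,1)-(-1)^\kappa\big(M(P;k,1)+\rho(P;k,1)\big)+O\big((kP)^{-1/2}\big).$$
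At the central point $M(k;a,b)=(\log(k/ab)+A)/2ab$, with a constant $A$ depending on $\kappa$. Therefore
$$F(k/P,0)=-\tfrac12(-1)^\kappa\big(\log(P/k)+A\big)+O\big(\sqrt{k/P}\big).$$
For $j<\ell$ this equals $-\frac12(-1)^\kappa((\ell-j)\log y+A-\log N)+O(1/\ell)$. Now
\begin{align*}
\sum_{j<\ell}(-1)^j\binom{2\ell}j(\ell-j)&=(-1)^{\ell-1}\binom{2\ell-2}{\ell-1},\\
\sum_{j<\ell}(-1)^j\binom{2\ell}j&=(-1)^{\ell-1}\binom{2\ell-1}{\ell-1},
\end{align*}
and the terms with $j=\ell$ contribute $O(4^\ell/\sqrt\ell)$. So $|R_q|\gg4^\ell\ell^{-1/2}\log y$ for all $\ell\ge1$, if $C_2$ is large enough. As $\log q\asymp\ell\log y$, this proves the first assertion.

For the lower bounds in \eqref{eq:order}, take $Y=C_2\ell^8$ and let $\ell$ be a small multiple of $\log Q/\log\log Q$. The upper bounds follow from Theorems \ref{thm:main} and \ref{thm:con}.
\end{proof}

\section{The size of the secondary terms}

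Let $\alpha=\beta=0$ and $\cL=\sqrt{\log q}/\log\log q$. The terms of $\Sigma_q$ with $c>d$ are $O(q^{1/4+\epsilon})$, by \eqref{eq:mom} below. So Theorem \ref{thm:con} gives
\begin{equation}\label{eq:sec}
\frac{S_q-\mathcal M_q}{\sqrt q}=2G(\tfrac12)\frac{\phi(q)}q\sum_{\substack{c\mid q_1\\ c<\sqrt q}}\frac1{\phi(c)^2}\sum_{\substack{\psi\bmod c\\ \psi(-1)=(-1)^\kappa}}\tau(\overline\psi)\overline\psi\Big(\frac{-q}c\Big)L_q(\tfrac12,\psi)^2+o(1),
\end{equation}
where $|G(\frac12)|=1$. Put $\Pi(\psi)=\sum_{p\mid q}\psi(p)p^{-1/2}$. We have $\sum_{p\mid q}p^{-1/2}\le(2+o(1))\cL$ and $\sum_{p\mid q}1/p\ll\log\log\log q$, and so
$$|L_q(\tfrac12,\psi)|^2=|L(\tfrac12,\psi)|^2e^{-2\Re\Pi(\psi)+o(\cL)}.$$
For every $c\mid q$,
\begin{equation}\label{eq:mom}
\frac1{\phi(c)}\sum_{\psi\bmod c}|L(\tfrac12,\psi)|^2\ll\log2c,\qquad\frac1{\phi(c)}\sum_{\psi\bmod c}|L_q(\tfrac12,\psi)|^4\le e^{O(\cL)}.
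\end{equation}
Indeed, by orthogonality the first average is at most $c^{-1}\sum_{y=1}^c\zeta(\frac12,y/c)^2$. The second estimate follows on summing over conductors $m\mid c$ the bound $\sum^*_{\chi\bmod m}|L(\frac12,\chi)|^4\ll m(\log2m)^4$ of \cite{Sou}.

We first remove the large $c$. Let $C$ be a large constant and $C\cL\le\log c_0\le3C\cL$. The primes $p>(\log q)^2$ contribute $O(1)$ to $\Pi$. Take $j=\lfloor C\cL/(2\log\log q)\rfloor$. For $c>c_0$, orthogonality bounds the mean $2j$th power of the rest of $\Pi$ by $j!(\sum_{p\mid q}1/p)^j$. So for large $q$, the proportion of $\psi\bmod c$ with $|\Pi(\psi)|>\cL/4$ is at most $\cL^{-j}=e^{-(C/4+o(1))\cL}$. By Cauchy's inequality and \eqref{eq:mom}, these characters contribute $O(1)$ to \eqref{eq:sec}. The other characters with $c>c_0$ contribute at most
\begin{equation}\label{eq:tail}
e^{(1/2+o(1))\cL}\sum_{c\mid q_1}c^{-1/2}\le e^{(5/2+o(1))\cL}.
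\end{equation}

\begin{theorem}\label{thm:max}
Let
$$\Theta=\limsup_{q\to\infty}\frac1\cL\log\frac{|S_q(0,0)-\mathcal M_q|}{\sqrt q}.$$
Then $2\sqrt2\le\Theta\le4$. On GRH, $\Theta=2\sqrt2$.
\end{theorem}

\begin{proof}
Since $5/2<2\sqrt2$, by \eqref{eq:tail} we need only consider $c\le c_0$. Such $c$ have $\omega(c)=o(\cL)$, so for each fixed $\epsilon\in(0,1)$ the sum of $c^{-1/2}$ over them is at most $\epsilon^{-o(\cL)}\prod_{p\mid q}(1+\epsilon p^{-1/2})$. This sum is therefore $e^{o(\cL)}$. By \eqref{eq:mom}, these $c$ contribute at most $e^{o(\cL)}\max e^{-2\Re\Pi(\psi)}$, the maximum being over characters of modulus at most $c_0$. Hence $\Theta\le4$.

Assume GRH, and let $y=2\log q$. For principal $\psi$ we have $\Pi(\psi)\ge0$. For other $\psi$ the explicit formula gives $\sum_{p\le x}\psi(p)(x-p)\log p\ll x^{3/2}\log cx$. Since $\log c=o(\sqrt y)$, differencing gives $\sum_{p\le x}\psi(p)\log p=o(y)$ uniformly for $x\le y$. Put $b_p=(1-\Re\psi(p))/2\in[0,1]$, so that $-\Re\psi(p)\le b_p$. Then, by partial summation,
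$$-\Re\Pi(\psi)\le\sum_{p\le y}b_p\Big(\frac1{\sqrt p}-\frac{\log p}{\sqrt y\log y}\Big)+\frac{\log q}{\sqrt y\log y}\sim\frac{\sqrt y}{\log y}\sim\sqrt2\,\cL.$$
Thus $\Theta\le2\sqrt2$.

For the lower bound, let $\psi_*$ be the quadratic character of conductor $c_*=5-2\kappa$. It has parity $\kappa$, and grouping its Dirichlet series by periods shows that $L(\frac12,\psi_*)>0$. For large $y$, let $q'$ be $c_*$ times the product of the odd primes $p\le y$ with $\psi_*(p)=-1$. Take $q=q'P$, where $P\in(X,2X]$ is prime and $\log X=y/\log y$. Then $\log q\sim y/2$ and $\cL=o(\sqrt{\log X})$. We may use the same $c_0$ for all $P$, and $c_0<X$.

Group the terms of \eqref{eq:sec} with $c\le c_0$ according to the inducing primitive character $\psi$, of conductor $c_1$ say. The Gauss sum to modulus $c=c_1c'$ is $\mu(c')\overline\psi(c')\tau(\overline\psi)$, and the Euler factor at $P$ is $1+O(X^{-1/2})$. So this part of the double sum is $\sum_\psi A_\psi\overline\psi(P)+o(1)$, where
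$$A_\psi=\frac{\tau(\overline\psi)\overline\psi(-q'/c_1)}{\phi(c_1)^2}L_{q'}(\tfrac12,\psi)^2\sum_{\substack{c'\mid q'/c_1\\ c'\le c_0/c_1}}\frac{\mu(c')}{\phi(c')^2}.$$
For $\psi=\psi_*$ the last sum is $\asymp1$, because $q'$ is odd. Hence
$$|A_{\psi_*}|\asymp\prod_{p\mid q'}(1+p^{-1/2})^2=e^{(2\sqrt2+o(1))\cL}.$$
For every $\psi$, the convexity bound gives $A_\psi\ll c_1^{-1/2}|A_{\psi_*}|$.

Now multiply by $X^{-1}\psi_*(P)\log P$ and sum over $P$. By \cite[Chs.~14, 20]{D}, there is an absolute $c_2>0$ such that
$$\sum_{X<P\le2X}\chi(P)\log P\ll X\exp(-c_2\sqrt{\log X})$$
for all non-principal $\chi$ of modulus at most $\exp\sqrt{\log X}$, except possibly those induced by one primitive character whose conductor tends to infinity with $X$. The one $\psi$ for which $\psi_*\overline\psi$ may be exceptional has $c_1\to\infty$, so $A_\psi=o(|A_{\psi_*}|)$. There are only $e^{O(\cL)}$ other $\psi\ne\psi_*$, so they also contribute $o(|A_{\psi_*}|)$. The average is therefore $(1+o(1))A_{\psi_*}$. Some $P$ makes the sum at least this large in modulus, and so $\Theta\ge2\sqrt2$.
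\end{proof}

\begin{thebibliography}{CFKRS}
\bibitem[A]{A} F. V. Atkinson, \emph{The mean-value of the Riemann zeta function}, Acta Math. 81 (1949), 353--376.
\bibitem[BKT]{BKT} A. Bainbridge, R. Khan and Z. S. Tang, \emph{On moments of $L$-functions over Dirichlet characters}, arXiv:2501.15075.
\bibitem[B]{B} S. Bettin, \emph{On the reciprocity law for the twisted second moment of Dirichlet $L$-functions}, arXiv:1607.05595.
\bibitem[Con]{Con} J. B. Conrey, \emph{The mean-square of Dirichlet $L$-functions}, arXiv:0708.2699.
\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005), 33--104.
\bibitem[D]{D} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.
\bibitem[E]{E} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.
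\bibitem[HB]{HB} D. R. Heath-Brown, \emph{An asymptotic series for the mean value of Dirichlet $L$-functions}, Comment. Math. Helv. 56 (1981), 148--161.
\bibitem[KM]{KM} M. Katsurada and K. Matsumoto, \emph{Asymptotic expansions of the mean values of Dirichlet $L$-functions}, Math. Z. 208 (1991), 23--39.
\bibitem[May]{May} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. 181 (2015), 383--413.
\bibitem[Mot]{Mot} Y. Motohashi, \emph{A note on the mean value of the zeta and $L$-functions. I}, Proc. Japan Acad. Ser. A 61 (1985), 222--224.
\bibitem[Pal]{Pal} R. E. A. C. Paley, \emph{On the $k$-analogues of some theorems in the theory of the Riemann $\zeta$-function}, Proc. London Math. Soc. 32 (1931), 273--311.
\bibitem[Sou]{Sou} K. Soundararajan, \emph{The fourth moment of Dirichlet $L$-functions}, Clay Math. Proc. 7 (2007), 239--246.
\bibitem[Y]{Y} M. P. Young, \emph{The reciprocity law for the twisted second moment of Dirichlet $L$-functions}, arXiv:0708.2928.
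\end{thebibliography}

\end{document}
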